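# Exact ground state phases of 3D spin-orbit coupled Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states of a trapped pseudo-spin-1/2 Bose gas with weak 3D spin-orbit coupling $\lambda\boldsymbol\sigma\cdot\mathbf p$ from the full Gross-Pitaevskii functional, without an ansatz. Let $g$ and $cg$ be the intraspecies and interspecies repulsions, with $c\neq1$. We prove that the ground state is unique up to symmetry whenever $\lambda^4$ is small compared with $(1+g)^{-4/5}+\max(c-1,0)$. It is the axisymmetric Phase I for $c>1$, and Phase II, which has only discrete symmetries, for $c<1$. For small $\lambda$ this covers both sides of $c=1$ up to $g$ of order $\lambda^{-5}$. It covers every $g$ once $c-1$ exceeds a constant times $\lambda^4$. The only transition in this range is a jump of the magnetization at $c=1$. The exchange of the two phases predicted by an $s$- and $p$-wave ansatz is therefore absent at sufficiently weak coupling.

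## I. Introduction

Since spin-orbit (SO) coupling was realized in a Bose gas [1], a central question has been which of the degenerate single-particle states the interaction selects. For uniform Rashba gases, the ratio $c$ of interspecies to intraspecies repulsion decides between plane waves and stripes [2]. In a 2D trap the phase also depends on the overall interaction strength $g$ [3].

For the 3D Weyl coupling $\boldsymbol\sigma\cdot\mathbf p$, Kawakami *et al.* [4] found skyrmion ground states numerically. They worked mainly at $c=1$ and left the complete phase diagram open. Li, Zhou and Wu [5] described these states with quaternions and argued that strong repulsion turns them into plane waves or spirals. Chen, Li and Zhang [6] obtained a phase diagram in the $(g,c)$ plane from the lowest $s$ and $p$ orbitals. At small $g$ it has an axisymmetric Phase I for $c>1$ and a less symmetric Phase II for $c<1$. As $g$ grows, the two phases trade places twice. These results are numerical or variational. Uniqueness theorems exist for miscible mixtures without SO coupling [7], but they use positivity of the components, which SO coupling destroys. We know of no rigorous determination of the Weyl ground state for $c\ne1$.

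Here we minimize over all order parameters, with estimates that are uniform as $g\to\infty$ and as $c\to1$. Section II defines the model. In Sec. III we divide out the scalar condensate profile and derive the estimates we need. In Sec. IV we prove the phase diagram and compare it with that of Ref. [6]. Section V is a summary.

## II. Model

In trap units the energy per particle is

$$
\mathcal E=\int\Psi^\dagger\Big(-\frac{\nabla^2}2+\frac{r^2}2+\lambda\boldsymbol\sigma\cdot\mathbf p\Big)\Psi\,d^3r+\frac g4\int\big[(1+c)n^2+(1-c)s_z^2\big]d^3r, \tag{1}
$$

where $n=\Psi^\dagger\Psi$ and $\mathbf s=\Psi^\dagger\boldsymbol\sigma\Psi$. Ground states minimize $\mathcal E$ at $\int n=1$, and they exist by the direct method. The magnetization is $\mathbf P=\int\mathbf s\,d^3r$.

We take $\lambda,g>0$ and $0\le c\le c_*$ with $c\neq1$, where $c_*>1$ is arbitrary but fixed. Constants $C$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $c_*$.

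The energy is invariant under global phases, time reversal $T=-i\sigma_yK$, the rotations $e^{-i\varphi J_z}$ of space and spin, and

$$
X\Psi=\sigma_x\Psi(x,-y,-z),\qquad Y\Psi=\overline{\Psi(-x,y,-z)} .
$$

The Phase I state of Ref. [6] satisfies $J_z\Psi=\Psi/2$ and $Y\Psi=\Psi$. Its Phase II state satisfies $X\Psi=Y\Psi=\Psi$. We use these symmetries to define the two phases.

Since $|\mathbf s|=n$, the interaction density can be written as

$$
\tfrac G2\big(n^2+\theta|\Pi\mathbf s|^2\big). \tag{2}
$$

- For $c<1$: $G=g(1+c)/2$, $\theta=(1-c)/(1+c)$, and $\Pi$ projects on the $z$ axis.
- For $c>1$: $G=g$, $\theta=(c-1)/2$, and $\Pi$ projects on the $xy$ plane.

The *Kramers rotations* $\Psi\to\alpha\Psi+\alpha'T\Psi$, with $|\alpha|^2+|\alpha'|^2=1$, preserve $n$ and the single-particle energy. They change only the $\theta$ term. This reflects the quaternionic structure of Ref. [5].

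## III. Variational approach

### A. Order parameter and energy functional

For $\mu>3/2$, let $\eta$ be the positive solution of $-\frac12\nabla^2\eta+\frac12r^2\eta+G\eta^3=\mu\eta$. It is smooth, radial and decreasing [8]. Put $R=\sqrt{2\mu}$ and $\kappa=\lambda R$, and from now on measure lengths in units of $R$. Define

$$
\Gamma=2R^2G\eta^2,\quad \varrho=\Gamma/R^4,\quad b=-\eta'/\eta,\quad\beta=1+b,\quad a=1-r .
$$

Thus $a$ is the depth below the Thomas-Fermi surface.

Let $\nu$ be the probability measure proportional to $\eta^2d^3r$. We write $\langle f\rangle=\int f\,d\nu$, $\langle f\rangle_B=\int_Bf\,d\nu$ with $B=\{r\le1/2\}$, and $\|f\|^2=\langle|f|^2+|\nabla f|^2\rangle$. The operator $L=\nabla^2-2b\,\partial_r$ is symmetric in $L^2(\nu)$.

Following Lassoued and Mironescu [9], write $\Psi=\eta u$. Set $N=|u|^2$, and let $\mathbf s$ now denote $u^\dagger\boldsymbol\sigma u$. Integration by parts shows that $\mathcal E-(\mu-\frac32\lambda^2)\int n$ equals, up to an additive constant and a positive factor,

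$$
F[u]=\Big\langle|Du|^2+\tfrac12\Gamma(N-1)^2+\tfrac12\theta\Gamma|\Pi\mathbf s|^2\Big\rangle,\qquad D=\nabla+i\kappa\boldsymbol\sigma . \tag{3}
$$

Log-concavity of $\eta$ is known [8]. We need a quantitative form, together with Thomas-Fermi bounds of the kind used in Ref. [10].

**Lemma 1.** (a) The ratio $b/r$ is nondecreasing and at least $1$. Moreover $\varrho\le1$, and $\varrho\le\exp[-R^2(r-1)^{3/2}]$ for $r\ge1$.

(b) There are constants $M\geq 1$ and $R_1$ such that the following holds for $R\ge R_1$, with $a_0=MR^{-4/3}$. For $a\ge a_0$ we have $\varrho\asymp a$ and $\beta\asymp1/a$. For all $r$ we have $\beta\big(r+1/(C\beta(r))\big)\lesssim\beta(r)$.

*Proof.* (a) The equation for $\eta$ reads

$$
b'=b^2-2b/r+R^4(1-r^2)-\Gamma. \tag{4}
$$

Differentiating it, with $k=b/r\ge0$, gives

$$
(r^4\eta^2k')'=2r^4\eta^2\Phi,\qquad \Phi=k^2+k\Gamma-R^4 .
$$

Suppose $k'<0$ somewhere. Since $r^4\eta^2k'$ vanishes at the origin, there is a point where both $k'<0$ and $\Phi<0$. While $k'<0$ the function $\Phi$ decreases, so both inequalities persist and $r^4\eta^2k'$ stays below a negative constant. This forces $k\to-\infty$, which is impossible.

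Hence $k'\ge0$ and $\Phi(0)\ge0$. Equation (4) gives $\Gamma(0)=R^4-3k(0)$, and therefore $k(0)\ge1$ and $\varrho\le1$. Since $b'\ge0$, Eq. (4) also gives

$$
\Gamma\le b^2+R^4(1-r^2). \tag{5}
$$

So $b\ge R^2\sqrt{r^2-1}$ for $r\ge1$, and integration yields the decay.

(b) The function $\sqrt\varrho$ solves $\nabla^2\sqrt\varrho=R^4(\varrho-1+r^2)\sqrt\varrho$. Take a point at depth $a\ge a_0/2$. On the ball of radius $a/2$ around it, $1-r^2\ge a/2$. Let $\psi$ be the first Dirichlet eigenfunction of this ball, with maximum $1$. For large $M$ its eigenvalue is below $R^4a/4$, so $t\psi$ is a subsolution whenever $t^2\le a/4$. Increasing $t$ from zero, the maximum principle gives $\varrho\ge a/4$.

For $a\ge a_0$, monotonicity of $b$ gives

$$
ab\le\ln[\varrho(r)/\varrho(r+a/2)]\le\ln(8\varrho/a).
$$

Then (5) gives $\varrho/a\le2+\ln^2(8\varrho/a)$. Hence $\varrho\asymp a$ and $b\lesssim1/a$. Comparing $\varrho$ at the depths $a$ and $Ca$, with $C$ large, gives $\beta\gtrsim1/a$.

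This also proves the last claim for $a\ge2a_0$. For $a\le2a_0$ we have $\beta\gtrsim1/a_0$, and (4) gives $\beta'\le b^2+4R^4a_0\lesssim\beta^2$. ∎

For all $R$ we have $\nu(B)\asymp1$ and $\Gamma\asymp\Gamma(0)$ on $B$. For bounded $R$ this follows by continuity, since $\eta/\eta(0)$ tends to a Gaussian as $\mu\to3/2$.

By Lemma 1(a), the Hessian of $-\ln\eta^2$ is at least $2$. Under this condition the Bakry-Émery theory [11, Secs. 4.7 and 4.8] gives

$$
\big\langle|f-\langle f\rangle|^2\big\rangle\le\tfrac12\langle|\nabla f|^2\rangle,\qquad|\nabla e^{tL}f|^2\le\frac{2}{e^{4t}-1}\,e^{tL}|f|^2 . \tag{6}
$$

### B. Weighted estimates

In this subsection and the next, $R\ge R_1$, with $R_1$ enlarged as needed. Fix a length $\ell\in[a_0,1]$ and define the nondecreasing functions of $r$

$$
q=(a_++\ell)^{-3/4},\qquad\omega=\exp\big[\ell^{-3/4}(r-1)_+\big].
$$

Then $1\lesssim q\lesssim\beta$. Since $\ell^{-3/4}\le R$, Lemma 1(a) gives $\varrho\le\exp[-R^{1/2}(\ln\omega)^{3/2}]$. Therefore

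$$
\varrho\,\omega^2\lesssim1,\qquad\Gamma\omega^2\to0\ \text{ as }\omega\to\infty,\text{ uniformly in }R,\ell. \tag{7}
$$

**Lemma 2.** Let $j\in\{0,1,2\}$ and $f_j=\beta q\omega^j$. For $f=f_j$ or $f=\beta\omega^j$,

$$
\int_r^\infty t^2\eta^2f\,dt\lesssim(1+r)^2\,\eta^2(r)\,f(r)/\beta(r). \tag{8}
$$

There are radial functions $\phi_j\ge1$ with

$$
-L\phi_j=f_j-\langle f_j\rangle,\qquad\langle f_j\rangle\lesssim1,\qquad0\le\phi_j'\lesssim q\omega^j,\qquad\phi_j\asymp\omega^j\ \ (j=1,2).
$$

Finally, the Hardy inequality

$$
\langle\beta q|w|^2\rangle\lesssim\|w\|^2 \tag{9}
$$

holds.

*Proof.* For $r\ge1$, $q$ is constant and $b\gtrsim1/a_0\gg\ell^{-3/4}$. Hence $-(r^2\eta^2\omega^j)'\ge\beta r^2\eta^2\omega^j$, which gives (8) there.

For $r\le1$ use $\int_r^1\eta^2\beta\,dt\lesssim\eta^2(r)$. This suffices unless $f=f_j$ and $a>\ell$. In that case $\varrho\beta\asymp1$ at depths above $\ell$, and $\int_\ell^at^{-3/4}dt+\ell^{1/4}\lesssim a^{1/4}\asymp\varrho q$. This proves (8). Taking $r=0$ gives $\langle f_j\rangle\lesssim1$.

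Define $\phi_j(0)=1$ and

$$
r^2\eta^2\phi_j'=\int_r^\infty t^2\eta^2(f_j-\langle f_j\rangle)\,dt .
$$

The right side is nonnegative because $f_j$ is nondecreasing. The upper bound on $\phi_j'$ follows from (8) for $r\ge1/2$, and by integrating from the origin for $r\le1/2$. For $r\ge1$ we have $f_j\ge2\langle f_j\rangle$, and $2b\eta^2=-(\eta^2)'$ then gives $\phi_j'\ge q\omega^j/4$. So $\phi_j\asymp\omega^j$ for $j=1,2$.

Testing the equation for $\phi_0$ with $|w|^2$ gives $\langle\beta q|w|^2\rangle\lesssim\langle|w|^2+q|w||\nabla w|\rangle$. Since $q^2\lesssim\beta q$, this implies (9). ∎

We shall use the standard interior estimate

$$
|\nabla v|\lesssim\rho^{-1}\sup|v|+\rho\sup|Lv| \tag{10}
$$

at the center of a ball of radius $\rho$ on which $\rho b\lesssim1$.

**Lemma 3.** If $v\in H^1(\nu)$ and $|Lv|\le\beta q\omega$, then $|v-\langle v\rangle|\lesssim\omega$ and $|\nabla v|\lesssim(\beta q)^{1/2}\omega$.

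*Proof.* Put $f=Lv$ and assume $\langle v\rangle=0$. From $L\phi_2\le C$ we get $e^{tL}\omega^2\lesssim(1+t)\omega^2$. By (6), any $h$ with $|h|\le\omega$ therefore satisfies

$$
|\nabla e^{tL}h|\lesssim t^{-1/2}e^{-t}\omega,\qquad|\nabla(\xi^{-2}-L)^{-1}h|\lesssim\xi\,\omega\quad(\xi>0). \tag{11}
$$

Let $v_1=-(C-L)^{-1}f$ with $C=\langle f_1\rangle$. The maximum principle gives $|v_1|\le\phi_1\lesssim\omega$. Since $L(v-v_1)=-Cv_1$, integrating the first bound in (11) over $t$ gives $|\nabla(v-v_1)|\lesssim\omega$. Integration along rays now yields $|v|\lesssim\omega$.

For the gradient, fix a point at radius $r_0$. Let $\beta_0,q_0,\omega_0$ be the values there, and put $\xi=(\beta_0q_0)^{-1/2}$. Split

$$
v=(\xi^{-2}-L)^{-1}\big(\xi^{-2}v-f1_{r\le r_0}\big)-v_2,\qquad v_2=(\xi^{-2}-L)^{-1}\big(f1_{r>r_0}\big).
$$

By (11), the first term has gradient $\lesssim\omega/\xi$, as required.

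Let $\chi(r)$ rise linearly from $0$ to $1$ on $[r_0-\xi,r_0]$ and be constant outside this interval. Define $\psi'=\chi\phi_1'$ and $\psi(0)=C\xi q_0\omega_0$. Since $L\psi=\chi L\phi_1+\chi'\phi_1'$, for large $C$ we have $(\xi^{-2}-L)\psi\ge\chi f_1$. Hence $|v_2|\le\psi$.

On the ball of radius $\rho=1/(C\beta_0)$ around the point, $\beta,q,\omega$ are bounded by multiples of $\beta_0,q_0,\omega_0$. There $|v_2|\lesssim\xi q_0\omega_0$ and $|Lv_2|\lesssim\beta_0q_0\omega_0$. Estimate (10) gives $|\nabla v_2|\lesssim(\beta_0q_0)^{1/2}\omega_0$. ∎

### C. Cutting off the mean field

The interaction coefficient $\Gamma$ is of order $R^4$, so it cannot be treated as a perturbation. We cut off the mean field and then show that the cutoff is never reached. Let $\varepsilon$ be a small constant, chosen after all the implied constants. Put

$$
m=\varepsilon\beta q,\qquad[t]_m=\max\{-m,\min(t,m)\},\qquad\Theta(\gamma,\tau)=\int_0^\tau[\gamma t]_m\,dt .
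$$

The function $\Theta$ is Huber's truncated quadratic [12]. It equals $\gamma\tau^2/2$ when $|\gamma\tau|\le m$, and in general

$$
\tfrac12\min(\gamma\tau^2,m|\tau|)\le\Theta\le\min(\tfrac12\gamma\tau^2,m|\tau|). \tag{12}
$$

**Lemma 4.** Let $\gamma$ be a positive multiple of $\Gamma$, and let $\tau\in H^1(\nu)$ be real.

(a) If $|(\gamma-L)\tau|\le\beta\omega$, then $|\tau|\lesssim(\beta\omega/\gamma)(r_0)+\int_{r_0}^r\omega\,dt$ whenever $r\ge r_0$.

(b) Suppose that $\gamma\lesssim\Gamma$, $|\tau|\lesssim\varepsilon\omega^2$ and $|\frac12L\tau-[\gamma\tau]_m|\lesssim\varepsilon^2\beta q\omega^2$. Then $|\gamma\tau|\le m$ everywhere, provided $\varepsilon$ is small.

*Proof.* (b) Let $f=C\varepsilon^2\beta q\omega^2$ be the bound in the hypothesis. Fix $r_0$ and set

$$
\tau_0=\int_{r_0}^\infty t^2\eta^2f\,dt\Big/\int_{r_0}^\infty t^2\eta^2\gamma\,dt .
$$

By Lemma 1(b), $\eta$ is comparable to $\eta(r_0)$ on an interval of length $1/(C\beta(r_0))$ beyond $r_0$. With (8) this gives $\gamma(r_0)\tau_0\le C_1f(r_0)$. Assume for now that $C_1f(r_0)\le m(r_0)$.

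Define $\phi=\tau_0$ for $r\le r_0$, and

$$
\tfrac12r^2\eta^2\phi'=\int_{r_0}^rt^2\eta^2(\gamma\tau_0-f)\,dt\qquad(r>r_0).
$$

The function $\gamma\tau_0-f$ decreases and has zero weighted integral over $(r_0,\infty)$. So it is positive at $r_0$, and $\phi'\ge0$. By (8), $\phi'\lesssim f/\beta$, so $\phi\in H^1(\nu)$.

We claim that $-\frac12L\phi+[\gamma\phi]_m\ge f$. For $r>r_0$ this holds because $[\gamma\phi]_m\ge\gamma\tau_0$. For $r<r_0$ it holds because both $\gamma\tau_0$ and $m$ are at least $f$.

Testing the difference of the two inequalities with $(\tau-\phi)_+$ shows that $(\tau-\phi)_+$ is constant and that $([\gamma\tau]_m-[\gamma\phi]_m)(\tau-\phi)_+=0$. Since $\gamma\phi<m$ at large $r$, the constant is zero. The same argument applies to $-\tau$. Hence $|\gamma\tau|\le m$ at radius $r_0$.

This covers all radii with $\omega^2\le1/(C\varepsilon)$. At the remaining radii, $|\gamma\tau|\lesssim\varepsilon\Gamma\omega^2$, which is below $m$ by (7).

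(a) Use the same barrier with $f=\beta\omega$ and no cutoff. ∎

## IV. Ground state phase diagram

**Theorem.** Define

$$
\Lambda=\lambda\big[(1+g)^{-4/5}+(c-1)_+\big]^{-1/4}.
$$

There is $\Lambda_0>0$, depending only on $c_*$, such that the following holds for $\Lambda\le\Lambda_0$.

*Phase I.* If $c>1$, the ground states are exactly $e^{i\phi}\Psi_{\rm I}$ and $e^{i\phi}T\Psi_{\rm I}$, where

$$
J_z\Psi_{\rm I}=\tfrac12\Psi_{\rm I},\qquad Y\Psi_{\rm I}=\Psi_{\rm I},\qquad P_z\ge1-C\Lambda^2 .
$$

*Phase II.* If $c<1$, the ground states are exactly $e^{i\phi}e^{-i\varphi J_z}\Psi_{\rm II}$, where

$$
X\Psi_{\rm II}=Y\Psi_{\rm II}=\Psi_{\rm II},\qquad P_z=0,\qquad P_x\ge1-C\Lambda^2 .
$$

In particular, no ground state with $c<1$ is an eigenstate of $J_z$.

The proof treats two regimes and then restores the normalization. In both regimes, uniqueness comes from an exact expansion about a critical point, as in Ref. [13].

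### A. Small $\lambda R$

**Proposition 1.** Let $\kappa\le\varepsilon^2$. Suppose that either

- (i) $R$ is bounded and $F$ is minimized under $\langle N\rangle=1$, or
- (ii) $R\ge R_1$ and $F$ is minimized without constraint.

Then the minimizers satisfy $\langle N\rangle=1+O(\kappa)$. After normalization they are as in the Theorem, with $\kappa$ in place of $\Lambda$.

*Proof.* Put $\zeta=\langle u\rangle$, $\delta=\min\{1,\theta\Gamma(0)\}$ and $|V|_*=\sup_w\langle|V||w|^2\rangle/\|w\|^2$. A minimizer solves

$$
-\mathcal D^2u+(W+\mathbf h\cdot\boldsymbol\sigma)u=0,\qquad W=\Gamma(N-1)-\mu',\qquad\mathbf h=\theta\Gamma\,\Pi\mathbf s. \tag{13}
$$

Here $\mu'$ is the Lagrange multiplier, which is zero in case (ii). The operator $-\mathcal D^2$ has the form $\langle|Du|^2\rangle$. It commutes with $T$, and $\mathcal D^2u=Lu+O\big(\kappa(|\nabla u|+\beta|u|)\big)$. We first show that every minimizer obeys

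$$
\|u-\zeta\|+\big||\zeta|-1\big|+|\Pi\mathbf s(\zeta)|\lesssim\kappa,\qquad|W|_*\lesssim\varepsilon,\qquad|\mathbf h|_*\lesssim\varepsilon\delta . \tag{14}
$$

*Step 1: case (i).* A constant unit spinor with $\Pi\mathbf s=0$ has $F=3\kappa^2$. By (6), $\|u-\zeta\|\lesssim\kappa$, and so $|\zeta|=1+O(\kappa)$. The Sobolev inequality for $\eta w$ gives $\langle\Gamma|w|^4\rangle\lesssim\Gamma(0)\|w\|^4$.

Choose a Kramers rotation $u'$ of $u$ with $\Pi\mathbf s(\langle u'\rangle)=0$. Then

$$
|\Pi\mathbf s(u')|\lesssim|u-\zeta|+|u-\zeta|^2. \tag{15}
$$

Only the spin term of $F$ differs between $u$ and $u'$. Minimality therefore gives $\langle\theta\Gamma|\Pi\mathbf s|^2\rangle\lesssim\delta\kappa^2$. Restricting to $B$ gives $|\Pi\mathbf s(\zeta)|\lesssim\kappa$.

The Cauchy-Schwarz inequality now gives $|\mathbf h|_*\lesssim\delta\kappa$ and $|\Gamma(N-1)|_*\lesssim\kappa$. Testing (13) with $u$ gives $|\mu'|\lesssim\kappa$. This proves (14).

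*Step 2: case (ii).* Take $\ell=1$, so that $q\asymp1$. Consider

$$
\tilde F=\Big\langle|Du|^2+\Theta(\Gamma,N-1)+\sum_k\Theta(\theta\Gamma,s_k)\Big\rangle\le F,
$$

where $k$ runs over the components kept by $\Pi$. By (6) and (12), $\tilde F$ is coercive and has a minimizer $u$, with $\tilde F[u]\le3\kappa^2$. Thus $\|u-\zeta\|\lesssim\kappa(1+|\zeta|)$. By (12), $\langle|N-1|\rangle_B\lesssim\kappa+\kappa^2/\varepsilon\lesssim\kappa$. Hence $|\zeta|=1+O(\kappa)$.

This $u$ solves (13) with $W=[\Gamma(N-1)]_m$ and $h_k=[\theta\Gamma s_k]_m$. Regard these potentials as given. The equation then has the form $Lu=\mathcal Bu$, where $\mathcal B$ is linear and

$$
|\mathcal Bw|\lesssim m|w|+\kappa(|\nabla w|+\beta|w|).
$$

So $u=\zeta+\mathcal Ku$, where $\mathcal Kw$ is the mean-zero solution of $L\mathcal Kw=\mathcal Bw-\langle\mathcal Bw\rangle$.

By (6) and (9), $\mathcal K$ has norm $O(\varepsilon)$ on $H^1(\nu)$. By Lemma 3, it also has norm $O(\varepsilon)$ with respect to

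$$
|||w|||=\sup\ \omega^{-1}\big(|w|+(\beta q)^{-1/2}|\nabla w|\big).
$$

The Neumann series for $u$ converges in both norms. Hence $|||u-\zeta|||\lesssim\varepsilon$.

We now compare $u$ with its Kramers rotation as in Step 1. The fourth power arising from (15) is controlled by $\varrho|u-\zeta|^2\lesssim\varrho\omega^2\lesssim1$. Together with $\tilde F\le3\kappa^2$, this bounds the spin term of $\tilde F$ by $C\delta\kappa^2$. On $B$ we have $\Theta(\theta\Gamma,t)\gtrsim\delta\min(t^2,\varepsilon|t|)$, so again $|\Pi\mathbf s(\zeta)|\lesssim\kappa$. Consequently

$$
|N-1|+|\Pi\mathbf s|\lesssim\varepsilon\omega^2 .
$$

The equation for $u$ now gives

$$
\begin{aligned}
\tfrac12LN&=WN+\mathbf h\cdot\mathbf s+O(\varepsilon^2\beta\omega^2)=W+O(\varepsilon^2\beta\omega^2),\\
\tfrac12Ls_k&=Ws_k+h_kN+O(\varepsilon^2\beta\omega^2)=h_k+O(\varepsilon^2\beta\omega^2).
\end{aligned}
$$

By Lemma 4(b), none of the cutoffs is active. So $\tilde F[u]=F[u]$, and $F$ and $\tilde F$ have the same minimizers.

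Finally, $|W|+|\mathbf h|\lesssim m$, and by (7) also $|\mathbf h|\lesssim\varepsilon\theta\Gamma(0)$. With (9) this proves (14).

*Step 3: uniqueness.* We normalize minimizers using the symmetries.

- For $c>1$, use $T$ and the phase to make $\zeta_\uparrow\ge|\zeta_\downarrow|$. Put $e=(1,0)^T$.
- For $c<1$, use the phase and $e^{-i\varphi J_z}$ to make $\zeta_\uparrow,\zeta_\downarrow>0$. Put $e=(1,1)^T/\sqrt2$.

By (14), $\|u-e\|\lesssim\kappa$. Let $u^0$ and $u=u^0+w$ be two normalized minimizers, and let $\mathcal Q$ be the Hermitian form of the operator (13) at $u^0$. Since $u^0$ lies in its kernel, we have exactly

$$
0=F[u]-F[u^0]=\mathcal Q(w)+\mathcal I,\qquad\mathcal I=\tfrac12\big\langle\Gamma(N-N^0)^2+\theta\Gamma|\Pi(\mathbf s-\mathbf s^0)|^2\big\rangle . \tag{16}
$$

Write $w=\alpha u^0+\alpha'Tu^0+w_\perp$ with $\langle w_\perp\rangle=0$. Then $|\alpha|+|\alpha'|\lesssim|\langle w\rangle|$. By (6) and (14), $\mathcal Q(w_\perp)\gtrsim\|w_\perp\|^2$. The operator (13) annihilates $u^0$ and maps $Tu^0$ to $2\mathbf h\cdot\boldsymbol\sigma\,Tu^0$. Therefore

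$$
\mathcal Q(w)\ge\|w_\perp\|^2/C-C\varepsilon\delta|\langle w\rangle|^2. \tag{17}
$$

For $S=1$ or $S=\sigma_k$, we have $u^\dagger Su-u^{0\dagger}Su^0=\mathrm{Re}\,(u+u^0)^\dagger Sw$. Its average over $B$, or over all space, is

$$
2\,\mathrm{Re}\,e^\dagger S\langle w\rangle+O\big(\kappa|\langle w\rangle|+\|w_\perp\|\big).
$$

The normalization makes $\langle w_\uparrow\rangle$ real for $c>1$, and both components of $\langle w\rangle$ real for $c<1$. In either case the numbers $\mathrm{Re}\,e^\dagger S\langle w\rangle$, with $S=1$ and the $\sigma_k$ kept by $\Pi$, determine $\langle w\rangle$.

The spin averages are controlled by $\mathcal I$. The density average vanishes by the constraint in case (i), and is controlled by $\mathcal I$ in case (ii). Hence

$$
\delta|\langle w\rangle|^2\lesssim\mathcal I+\|w_\perp\|^2 .
$$

For small $\varepsilon$, Eqs. (16) and (17) now force $w=0$.

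The normalization is preserved by $Y$. It is also preserved by $e^{-i\varphi(J_z-1/2)}$ when $c>1$, and by $X$ when $c<1$. By uniqueness, these operations fix the minimizer. They also force $\zeta\parallel e$, so the bounds on $\mathbf P$ follow from $\|u-\zeta\|\lesssim\kappa$. ∎

### B. Large $\lambda R$ with $c>1$

Now $\kappa$ may be arbitrarily large, and domain walls between the two spin directions must be excluded. Put

$$
A=(c-1)\Gamma,\qquad\ell=K_0(\theta R^4)^{-1/3},
$$

where the constant $K_0$ ensures $\ell\ge2a_0$. Then $A\asymp\ell^{-3}a$ for $a\ge\ell/2$, and $\kappa\ell^{3/4}\asymp\lambda(c-1)^{-1/4}$ is independent of $R$.

**Proposition 2.** Let $c>1$, $R\ge R_1$, $\ell\le1/4$ and $\kappa\ell^{3/4}\le\varepsilon^2$. Then the unconstrained minimizers of $F_+=F-2\kappa^2\langle N\rangle$ satisfy $\langle N\rangle=1+O(\varepsilon)$. After normalization they are as in Phase I of the Theorem, with $\kappa\ell^{3/4}$ in place of $\Lambda$.

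*Proof.* Write $u=(e^{-i\kappa z}v_1,\,e^{i\kappa z}v_2)^T$ and $p=\bar v_1v_2$. With $\partial=\partial_x-i\partial_y$ and $b_-=b(x-iy)/r$, one integration by parts gives

$$
\begin{aligned}
F_+&=\big\langle|\nabla v|^2+\tfrac12\Gamma(N-1)^2+A|p|^2\big\rangle+\kappa\mathcal S(v),\\
\mathcal S(v)&=4\,\mathrm{Im}\big\langle e^{2i\kappa z}v_2(b_-\bar v_1-\partial\bar v_1)\big\rangle .
\end{aligned}
$$

Let $U=\{a\ge\ell\}$ be the bulk, and put $A_*=\ell^{-3/2}a^{-1/2}1_U\lesssim A$. Checking separately inside and outside $U$, we find

$$
\ell^{-3/2}\lesssim A_*+\beta q,\qquad\ell^{-3/2}\beta^2\lesssim\beta q\,(A_*+\beta q).
$$

By (9) and the Cauchy-Schwarz inequality,

$$
\ell^{-3/4}\big\langle|w_2|(|\nabla w_1|+\beta|w_1|)\big\rangle\lesssim\|w_1\|\,\big(\|w_2\|^2+\langle A_*|w_2|^2\rangle\big)^{1/2}. \tag{18}
$$

*Step 1: the minority component.* We claim that $|(A-L)w|\le\ell^{-3/4}\beta\omega$, with $w\in H^1(\nu)$, implies

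$$
A|w|\lesssim\ell^{-3/4}\beta\omega,\qquad|w|\lesssim\ell^{3/4}q\omega,\qquad|\nabla w|\lesssim\min\big\{(\beta q)^{1/2},\,\ell^{3/4}\beta q\big\}\,\omega . \tag{19}
$$

The first bound is Lemma 4(a) with $r=r_0$. It gives $|w|\lesssim\ell^{9/4}a^{-2}$ for $a\ge\ell/2$. Lemma 4(a) with $r_0=1-\ell$ gives $|w|\lesssim\omega$ outside $U$. This proves the second bound.

In $U$, apply (10) with $\rho=\ell^{3/2}a^{-1/2}/2$. It gives $|\nabla w|\lesssim\ell^{3/4}a^{-3/2}$, which implies the third bound there.

Next take a smooth radial cutoff $\chi$, equal to $1$ for $a\le\ell$ and to $0$ for $a\ge2\ell$. The bounds already proved give $|L(\chi w)|\lesssim\beta q\omega$. Lemma 3 then yields the third bound outside $U$, where $\ell^{3/4}q\asymp1$.

*Step 2: a polarized critical point.* With $\tau=|v_1|^2+c|v_2|^2-1$, we have the identity

$$
\tfrac12\Gamma(N-1)^2+A|p|^2=A|v_2|^2+\tfrac12\Gamma\tau^2-\tfrac12(c+1)A|v_2|^4 .
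$$

Cutting off the last two terms defines

$$
\hat F=\big\langle|\nabla v|^2+A|v_2|^2+\Theta(\Gamma,\tau)-\Theta\big((c+1)A,|v_2|^2\big)\big\rangle+\kappa\mathcal S(v).
$$

Let $\zeta=\langle v_1\rangle$ and $\|v_2\|_A^2=\langle|\nabla v_2|^2+A|v_2|^2\rangle\gtrsim\|v_2\|^2$. By (6), (9), (12) and (18),

$$
\hat F\ge\tfrac12\big(\langle|\nabla v_1|^2\rangle+\|v_2\|_A^2\big)+\langle\Theta(\Gamma,\tau)\rangle-C\kappa^2\ell^{3/2}|\zeta|^2 .
$$

Thus $\hat F$ is coercive. For fixed parameters the embedding $H^1(\nu)\subset L^2(\beta\,d\nu)$ is compact, so a minimizer $v$ exists. Since $\hat F[(1,0)]=0$, the last inequality and (12) give

$$
\|v_1-\zeta\|+\|v_2\|_A\lesssim\kappa\ell^{3/4},\qquad|\zeta|=1+O(\varepsilon^2). \tag{20}
$$

Choose the phase so that $\zeta>0$. With $W=[\Gamma\tau]_m$ and $W'=[(c+1)A|v_2|^2]_m$, the Euler-Lagrange equations are

$$
\begin{aligned}
Lv_1&=Wv_1+O\big(\kappa(|\nabla v_2|+\beta|v_2|)\big),\\
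(L-A)v_2&=(cW-W')v_2+O\big(\kappa(|\nabla v_1|+\beta|v_1|)\big).
\end{aligned}
$$

The $O(\cdot)$ terms are linear first-order expressions in $v$. Regarding $W$ and $W'$ as given, invert $L$ and $L-A$ to write $v=(\zeta,0)+\mathcal Kv$, as in Proposition 1.

By (9) and (18), $\mathcal K$ has norm $O(\varepsilon)$ with respect to $\|v_1\|+\|v_2\|_A$. By Lemma 3 and (19), it also has norm $O(\varepsilon)$ with respect to

$$
|||v_1|||+\sup\frac{|(A-L)v_2|}{\ell^{-3/4}\beta\omega}.
$$

Hence $|||v_1-\zeta|||\lesssim\varepsilon$, and $v_2$ satisfies (19) with an extra factor $\varepsilon$.

In particular $|\tau|\lesssim\varepsilon\omega^2$ and $A|v_2|^2\lesssim\varepsilon^2\min(\beta q,\Gamma)\,\omega^2$. Inserting these bounds gives

$$
\tfrac12L\tau=|\nabla v_1|^2+c|\nabla v_2|^2+\mathrm{Re}\,(\bar v_1Lv_1+c\bar v_2Lv_2)=W+O(\varepsilon^2\beta q\omega^2).
$$

By Lemma 4(b), the cutoff in $W$ is inactive. By (7), so is the cutoff in $W'$.

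This $v$, which we now call $v^0$, is therefore a critical point of $F_+$. Using (7) once more, it satisfies

$$
|\Gamma(N^0-1)|+A|v_2^0|^2\lesssim m,\qquad A|p^0|\lesssim\varepsilon\ell^{-3/4}\beta,\qquad|v^0-(1,0)|\lesssim\varepsilon\ \text{ on }U. \tag{21}
$$

*Step 3: global minimality.* Let $v\in H^1(\nu)$ be arbitrary. Time reversal exchanges $|v_1|$ and $|v_2|$, so we may assume that $|v_2|\le|v_1|$ on a set $B'\subset B$ of at least half the volume. We also choose the phase so that $\langle v_1\rangle\ge0$. Put $w=v-v^0$ and

$$
\mathcal G=\big\langle|\nabla w|^2+\tfrac12\Gamma(N-N^0)^2+A|p-p^0|^2\big\rangle .
$$

The exact expansion about the critical point is

$$
F_+[v]-F_+[v^0]=\mathcal G+\big\langle\Gamma(N^0-1)|w|^2+2A\,\mathrm{Re}\big(\overline{p^0}\,\bar w_1w_2\big)\big\rangle+\kappa\mathcal S(w).
$$

By (9), (18) and (21), the terms after $\mathcal G$ are bounded in modulus by $C\varepsilon(\|w\|^2+\langle A_*|w_2|^2\rangle)$. It remains to prove

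$$
\|w\|^2+\langle A_*|w_2|^2\rangle\lesssim\mathcal G. \tag{22}
$$

Let $E=|N-N^0|+|p-p^0|$, so that $\int_UAE^2d\nu\lesssim\mathcal G$. Let $f$ be the function of $|w_2|$ that equals $0$ below $1/3$, equals $1$ above $2/3$, and is linear in between. At each point of $U$, one of three cases occurs.

1. $E\ge1/100$. Then $|w_2|^2\lesssim1+E\lesssim E^2$.
2. $E<1/100$, $|v_1|\ge0.9$ and $|v_2|\le0.03$. Then $f=0$, and $p-p^0=\bar v_1w_2+\bar w_1v_2^0$ gives $|w_2|\lesssim E+|v_2^0||w_1|$.
3. $E<1/100$, $|v_1|\le0.03$ and $0.9\le|v_2|\le1.1$. Then $f=1$ and $|w_2|\lesssim1$.

On $U$ we therefore have

$$
|w_2|^2\lesssim E^2+|v_2^0|^2|w_1|^2+f,\qquad|\nabla f|\lesssim E|\nabla w|,
$$

and $f\lesssim E^2$ on $B'$.

The volume of the reversed region is controlled by its wall energy, by the Modica-Mortola argument [14]. Integrate by parts along rays, where the boundary term at $a=\ell$ has the favorable sign. Then use the trace and $L^1$ Poincaré inequalities on $B$. This gives

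$$
\int_Ua^{1/2}f\,d^3r\lesssim\int_Ua^{3/2}|\nabla f|\,d^3r+\int_{B'}f\,d^3r .
$$

On $U$ we have $d\nu\asymp a\,d^3r$ and $A^{1/2}\asymp\ell^{-3/2}a^{1/2}$. Multiplying by $\ell^{-3/2}$, we obtain

$$
\langle A_*f\rangle\lesssim\int_U\big(A^{1/2}E|\nabla w|+AE^2\big)d\nu\lesssim\mathcal G .
$$

With (6), (9) and (21), this yields

$$
\|w_2\|^2+\langle A_*|w_2|^2\rangle\lesssim\mathcal G+\varepsilon\|w_1\|^2. \tag{23}
$$

The mean $t=\langle w_1\rangle$ is real and at least $-\zeta$. On $B$, Eq. (21) therefore gives $\big||v^0+(t,0)|-|v^0|\big|\gtrsim|t|$. Also $\big||v|-|v^0|\big|\lesssim|N-N^0|$ there. Hence

$$
|t|\lesssim|N-N^0|+|w_1-t|+|w_2|\quad\text{on }B .
$$

Squaring, integrating and using (6), we get $\|w_1\|^2\lesssim\mathcal G+\|w_2\|^2$. Together with (23), this proves (22).

Consequently $F_+[v]-F_+[v^0]\gtrsim\|w\|^2$. So $v^0$ is the only minimizer, up to the phase and $T$. The operations $Y$ and $e^{-i\varphi(J_z-1/2)}$ preserve $F_+$, the inequality $|v_2^0|\le|v_1^0|$ on $B$, and the condition $\langle v_1^0\rangle>0$. They therefore fix $v^0$. The bounds on $\langle N\rangle$ and $P_z$ follow from (20). ∎

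### C. Normalization

We now prove the Theorem. Put $R_g=(1+g)^{1/5}$.

If $g$ is below a fixed constant, choose $\mu$ so that $\eta$ is normalized. Then $R$ is bounded and $\kappa\asymp\Lambda$, so Proposition 1(i) applies.

For larger $g$, let $R$ range over $[R_g/K,KR_g]$, with $K$ a large constant. The threshold for $g$ is chosen so that $R\ge R_1$ throughout. There are two cases.

- If $(c-1)_+R_g^4$ is below a suitable constant, then $\kappa\asymp\Lambda$, and Proposition 1(ii) applies on the whole interval.
- Otherwise $\ell\le1/4$ and $\kappa\ell^{3/4}\asymp\Lambda$, and Proposition 2 applies on the whole interval.

In both cases we have classified the unconstrained minimizers of $\mathcal E-\tilde\mu\int n$. Here $\tilde\mu=\mu-\frac32\lambda^2$ in the first case and $\tilde\mu=\mu-\frac12\lambda^2$ in the second.

At each $R$, all minimizers have the same particle number. By compactness, limits of minimizers are minimizers, so this number is continuous in $R$. By Lemma 1 it is comparable to $R^5/g$. For large $K$ it therefore equals $1$ at some $R$ in the interval. At that value, the ground states of (1) are exactly the unconstrained minimizers. Taking $\Lambda_0$ to be a small multiple of $\varepsilon^2$ completes the proof. ∎

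### D. Comparison with the two-orbital diagram

The exact states have the density symmetries found in Ref. [6]. In Phase I, both densities are axisymmetric and even in $z$, and the minority component carries a unit vortex about the $z$ axis. This component cannot vanish identically, since that would require $(\partial_x+i\partial_y)\psi_\uparrow=0$. In Phase II, a $\pi$ rotation about $y$ preserves each density, while a $\pi$ rotation about $x$ or $z$ exchanges them.

The phase boundaries differ. In Ref. [6] the phases are exchanged when the $p$-wave amplitude satisfies $6-2\sqrt6<\alpha^2<6+2\sqrt6$. With $t=\alpha^2/(1+\alpha^2)$, the energy of that ansatz for $\lambda\to0$ and $c\to1$ is

$$
\frac32+t+\frac{g}{2(2\pi)^{3/2}}\Big(1-t+\frac5{12}t^2\Big).
$$

Minimizing over $t$ places the exchanged region between $g\approx56$ and $g\approx133$, however small $\lambda$ is. For small $\lambda$, the Theorem excludes any exchange in this region.

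The discrepancy arises because the ansatz can broaden the cloud only by filling the $p$ orbital, which needs a weight above $0.52$ for the exchange. The true condensate broadens through the even function $\eta$. By (14), its odd part has weight at most $C\lambda^2(1+g)^{2/5}$.

## V. Summary

We have classified the ground states of the trapped Weyl-coupled Bose gas for $c\neq1$ whenever $\lambda^4\le\Lambda_0^4[(1+g)^{-4/5}+(c-1)_+]$. They are unique up to symmetry, and they belong to Phase I for $c>1$ and to Phase II for $c<1$. Across $c=1$, $|P_z|$ jumps from zero to nearly one. For $c\ge1+(\lambda/\Lambda_0)^4$, Phase I is the ground state at every interaction strength.

Any further phase or transition must lie in the region where both $1+g>(\Lambda_0/\lambda)^5$ and $c<1+(\lambda/\Lambda_0)^4$, which we have not analyzed. We have not evaluated $\Lambda_0$, so the disagreement with Ref. [6] is proved for sufficiently small $\lambda$, and not at the particular value $\lambda=0.2$ plotted there.
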